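\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}

\begin{document}
\title[The gradient blow-up law]{The gradient blow-up law for diffusive Hamilton-Jacobi equations with general convex nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the gradient blow-up rate for the Dirichlet problem
$$u_t-\Delta u=F(|\nabla u|)+h(x)$$
in an arbitrary smooth bounded domain. Here $F$ is any convex, non-oscillating function which violates the Bernstein-Nagumo condition. No scale invariance and no upper bound on the growth of $F$ are assumed.

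Let $\Phi(m)=\int_m^\infty dz/F(z)$ and define $m_*$ by $\Phi(m_*)^2=\Phi(m)$. We prove that, at each blow-up point, the normal derivative $m(t)$ either obeys the law
$$m'\sim L\,F(m)\exp\Bigl(-\int^m\frac{dz}{z-z_*}\Bigr),\qquad L>0,$$
or blows up faster, with a power gap. The first case occurs for all time-increasing solutions, and for an open dense set of blow-up data.

For $F=m^p$ the law gives the rate $(T-t)^{-1/(p-2)}$, for every $p>2$. For rapidly growing $F$ it gives anomalous rates. Thus, for $F=e^m$,
$$\|\nabla u(t)\|_\infty=|\log(T-t)|+2\log|\log(T-t)|+C+o(1).$$
The proofs rest on a sharp description of the gradient near the boundary. We also show that minimal blow-up solutions are always more singular.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
This paper concerns the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
u_t-\Delta u&=F(|\nabla u|)+h(x),&&x\in\Omega,\ t>0,\\
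u&=0,&&x\in\partial\Omega,\ t>0,\\
u(x,0)&=u_0(x),&&x\in\Omega.
\end{aligned}\right.
\end{equation}
The domain $\Omega\subset\R^n$, $n\ge1$, is bounded and of class $C^\infty$, $0\le h\in C^\infty(\overline\Omega)$, and
$$u_0\in\XX:=\{\varphi\in C^1(\overline\Omega):\ \varphi\ge0,\ \varphi=0\text{ on }\partial\Omega\}.$$
For convex $F$, \eqref{eq} is the Bellman equation of an exit time problem for a controlled Brownian motion, the cost of the control being the Legendre transform of $F$ (see \cite{LL,BdL}). Thus $F=e^m$ corresponds to a cost of entropy type. We assume that
\begin{equation}\label{H1}
F\in C^1([0,\infty))\cap C^\infty((0,\infty))\text{ is nonnegative, nondecreasing and convex},\quad \int^\infty\frac{z\,dz}{F(z)}<\infty .
\end{equation}
The integral condition expresses the failure of the Bernstein-Nagumo condition. Setting $\Phi(m)=\int_m^\infty dz/F(z)$, we also assume that
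\begin{equation}\label{H2}
F'\Phi\quad\text{and}\quad(F'\Phi-1)\log\Phi\quad\text{are monotone for large }m .
\end{equation}
This only excludes oscillations. It holds whenever the germ of $F$ at infinity lies in a Hardy field, since such fields can be enlarged by primitives and logarithms \cite{Ro}. In particular it holds when $F$ is built from $\exp$, $\log$ and algebraic operations. The quantity $F'\Phi$ is familiar from the study of $u_t-\Delta u=F(u)$, see \cite{FI}.

Problem \eqref{eq} has a unique maximal classical solution $u\ge0$, with existence time $T=T(u_0)$. If $T<\infty$, then $u$ stays bounded while $\|\nabla u(t)\|_\infty\to\infty$. This is called gradient blow-up (GBU). A \emph{GBU point} is a point $x_0$ such that $\nabla u$ is unbounded near $(x_0,T)$.

\subsection{Known results on gradient blow-up}
Most of the literature deals with $F=m^p$, $p>2$; see \cite[Section 40]{QS}. GBU then occurs only on the boundary \cite{SZ}, with a universal profile in the normal direction \cite{FPS}. Every GBU solution satisfies $\|\nabla u(t)\|_\infty\ge c(T-t)^{-1/(p-2)}$, see \cite{CG,GH,PS}. Guo and Hu \cite{GH} proved the reverse inequality for time-increasing solutions when $n=1$. Mizoguchi and Souplet \cite{MS} later classified all one-dimensional rates.

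Without symmetry, Attouchi and Souplet \cite{AS} obtained the reverse inequality for time-increasing solutions when $2<p<3$ and $\Omega$ is convex, or $2<p\le3$ and $\Omega$ is a ball or an annulus. They left open the range $p>3$ and the exact rate in general domains. Similar restrictions on $p$ and $\Omega$ go back to \cite{LL}. For the boundary asymptotics of the stationary state constraint problem, they were recently removed by Nikitin \cite{Ni}.

Criteria for GBU are available for more general nonlinearities \cite{So}, but little is known about rates. Zhang and Hu \cite{ZH} gave upper and lower estimates for the exponential nonlinearity in one dimension. To our knowledge the exact rate has not been identified in that case, and no general law has been proposed.

For comparison, time-increasing solutions of $u_t-\Delta u=F(u)$ in convex domains blow up at the rate of the ODE $m'=F(m)$, by Friedman and McLeod \cite{FM}. Our aim is to find the ODE which plays this role for \eqref{eq}.

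\subsection{The GBU law}
Fix a large $m_0$. For $m\ge m_0$ define $m_*<m$, $E$ and $\Lambda$ by
\begin{equation}\label{defE}
\Phi(m_*)=\sqrt{\Phi(m)},\qquad E(m)=\exp\int_{m_0}^m\frac{dz}{z-z_*},\qquad \Lambda(m)=\int_m^\infty\frac{E(z)}{F(z)}\,dz .
\end{equation}
The last integral converges (Lemma \ref{lemF}). It is the blow-up time of the solution of $z'=F(z)/E(z)$ starting from $m$. We write $u_\nu$ for the inward normal derivative.

\begin{theorem}\label{thmlaw}
Assume \eqref{H1}, \eqref{H2} and $T<\infty$. Every GBU point $x_0$ lies on $\partial\Omega$ and satisfies exactly one of the following.

\smallskip
(i) We have $u_t\ge0$ near $(x_0,T)$, and there exists $L(x_0)\in(0,\infty)$ such that
\begin{equation}\label{law}
\partial_tu_\nu\sim L(x_0)\,\frac{F(u_\nu)}{E(u_\nu)}\qquad\text{as }(x,t)\to(x_0,T),\ x\in\partial\Omega .
\end{equation}
In particular $\Lambda(u_\nu(x_0,t))\sim L(x_0)(T-t)$.

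(ii) The function $u_t$ takes negative values in every neighborhood of $(x_0,T)$, and
$$\Lambda(u_\nu(x_0,t))\le C(T-t)^{1+\alpha},\qquad\text{where }\alpha=\alpha(n)>0 .$$
\end{theorem}

We call $x_0$ \emph{nondegenerate} in case (i), and \emph{degenerate} in case (ii).

\begin{corollary}\label{cornorm}
For every GBU solution, the limit
\begin{equation}\label{norm}
L_*=\lim_{t\to T}\frac{\Lambda(\|\nabla u(t)\|_\infty)}{T-t}\in[0,\infty)
\end{equation}
exists. It is positive if and only if all GBU points are nondegenerate. In particular, $L_*>0$ for every time-increasing solution.
\end{corollary}

Write $\tau=T-t$ and $m=\|\nabla u(t)\|_\infty$. When $L_*>0$, elementary computations turn \eqref{norm} into the following rates, where $C$ depends on the solution.
$$\renewcommand{\arraystretch}{1.45}
\begin{array}{l|l|l}
F(m)\text{ for large }m&E(m)\sim\text{const}\times&\text{rate}\\ \hline
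m^2(\log m)^b,\ b>1&m&\log m\sim C\tau^{-1/(b-1)}\\
m^p(\log m)^b,\ p>2&m&m\sim C(\tau|\log\tau|^b)^{-1/(p-2)}\\
e^m&m^2&m=|\log\tau|+2\log|\log\tau|+C+o(1)\\
\exp(m^b),\ b>0&m^\kappa,\ \ \kappa=\frac1{1-2^{-1/b}}&m^b=|\log\tau|+\frac{\kappa+1-b}{b}\log|\log\tau|+C+o(1)\\
\exp(e^m)&e^{m/\log2}&e^m=|\log\tau|+\bigl(\frac1{\log2}-1\bigr)\log|\log\tau|+C+o(1)
\end{array}$$

\begin{remark}
(a) The second line, with $b=0$, answers the questions of \cite{AS} recalled above. It might suggest the general law $\int_m^\infty z\,dz/F(z)\asymp T-t$. The last three lines show that this is false.

(b) For $F=e^m$, the boundary layer has thickness $e^{-m}\sim c\,\tau/|\log\tau|^2$. This is the concentration rate predicted in \cite{BHK} for the planar harmonic map heat flow, and obtained in \cite{RS} for a class of corotational solutions.

(c) GBU does occur for every $F$ satisfying our assumptions. In the notation of Section \ref{secprel}, $2U(d/2)+t-1$ is a subsolution in $\Omega_\delta$ for small $\delta$. Hence $T\le1$ as soon as $u\ge t$ on $\{d=\delta\}$ for $t\le1$, which is true if $u_0$ or $h$ is large. With $u_0=0$ and $h$ a large constant, the solution is time-increasing.
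\end{remark}

Time monotonicity is a restrictive assumption. The next result shows that the law is typical without it. Let $\mathcal G=\{u_0\in\XX:T(u_0)<\infty\}$, and let $\mathcal G_0\subset\mathcal G$ be the set of data for which $L_*>0$.

\begin{theorem}\label{thmgen}
Assume \eqref{H1}, \eqref{H2}.

(i) The set $\mathcal G_0$ is open in $\XX$, and $T$ is continuous on $\mathcal G_0$.

(ii) For any $u_0\in\mathcal G$ and $\varphi\in\XX\setminus\{0\}$, the set $\{\lambda\ge0:u_0+\lambda\varphi\notin\mathcal G_0\}$ has Hausdorff dimension at most $1/(1+\alpha)<1$. In particular $\mathcal G_0$ is dense in $\mathcal G$.
\end{theorem}

\subsection{More singular rates}
As in \cite{PS,AS}, a GBU solution is \emph{minimal} if all data $v_0\in\XX$ with $v_0\le u_0$, $v_0\ne u_0$, give global solutions. Set $\Theta(m)=\int_m^\infty\Phi(z)\,dz$. We shall see that $\log\Theta\sim\log\Lambda$.

\begin{theorem}\label{thmmin}
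Assume \eqref{H1}, \eqref{H2}, and let $u$ be a minimal GBU solution with $u_0\ne0$. Then every GBU point $x_0$ is degenerate, and $\Theta(u_\nu(x_0,t))\le C(T-t)^2$ for $t$ close to $T$.
\end{theorem}

For $F=m^p$ this reads $u_\nu(x_0,t)\ge c(T-t)^{-2/(p-2)}$. That bound was proved in \cite[Theorem 1.6]{AS} for $n=1$ and a class of symmetric data. We do not attempt to classify the rates at degenerate points.

\subsection{Outline of proofs}
Let $g=\Phi^{-1}$ and let $d$ be the distance to the boundary. We first prove that $|\nabla u|\approx g(a+d)$, where $a=\Phi(u_\nu|_{\partial\Omega})$, with a power-small error. This comes from a one-sided Bernstein estimate for tangential second derivatives, valid in any domain. The idea of controlling the normal derivative through tangential estimates is that of \cite{LL,AS}.

The law has the following heuristic explanation. The functions $1$, $u_\nu$ and $u_t$ all solve the linearized equation, up to small errors. This suggests $u_t\approx c(t)(m-u_\nu)$ near the boundary, so that $m'=cF(m)$. At the diffusion distance $\sqrt\tau$, the slope $u_\nu$ is close to $m_*$, and $u_t$ should level off. This means that $c'(m-m_*)+cm'=0$, whence $c=L/E(m)$.

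To justify this we construct sub- and supersolutions that are affine in $u_\nu$, a feature borrowed from the one-dimensional functional of \cite{GH}. They remain comparable through infinitely many scales. The alternative in Theorem \ref{thmlaw} follows from a growth lemma in the spirit of \cite{DS}. For Theorem \ref{thmgen} we use monotone families of solutions, as is done for obstacle problems in \cite{FRS}.

Section \ref{secprel} contains preliminaries and Section \ref{secgrad} the gradient estimates. Theorem \ref{thmlaw} and Corollary \ref{cornorm} are proved in Section \ref{secrate}, and Theorems \ref{thmgen} and \ref{thmmin} in Section \ref{secgen}.

\section{Notation and preliminaries}\label{secprel}

\subsection{The nonlinearity}
For small $y>0$ and large $s$, let
$$g=\Phi^{-1},\quad U(y)=\int_0^yg,\quad \ell(y)=yF(g(y))=-yg'(y),\quad G(s)=g(e^{-s}),\quad q=G''/G' .$$
The function $U$ is finite by \eqref{H1}. We have $G'(s)=\ell(e^{-s})$ and $q=(F'\Phi-1)\circ G$. Thus \eqref{H2} says that $q(s)$ and $sq(s)$ are eventually monotone. Note that $G(s)_*=G(s/2)$, and that
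$$\Lambda(g(y))=\int_0^yE\circ g,\qquad\Theta(g(y))=\int_0^y\ell .$$
For $\sigma>s/2$ we set
$$\mu(s,\sigma)=\frac{G'(s/2)}{2(G(\sigma)-G(s/2))},\qquad\mu(s)=\mu(s,s),\qquad I(s)=\frac{G(s)-G(s/2)}{E(G(s))} .$$
Direct differentiation gives $I'=-\mu I$.

\begin{lemma}\label{lemF}
The following hold for large $s$ and small $y$.

(i) $\beta:=\lim q\in[0,1]$ and $-1/4\le q<1$. Moreover $\ell/g\to\beta$, the functions $g,\ell$ are $y^{-\beta+o(1)}$, and $U=y^{1-\beta+o(1)}$.

(ii) $\mu\le C/s$ and $|\mu'|+\mu|q(s/2)|\le C/s^2$. Hence $I(s)\ge s^{-K}$ for some $K\ge2$.

(iii) $\Lambda\circ g$ and $\Theta\circ g$ are $U^{1+o(1)}$, while $g/\ell$ and $(E\circ g)/\ell$ are $U^{o(1)}$. Also, for some $K_1$,
$$\bigl(1+\sqrt{U(y)/y}\,\bigr)/\ell(y)\le|\log y|^{K_1}.$$

(iv) If $\sigma\ge s-C\log s$, then $\mu(s,\sigma)\le\mu(s)+s^{-3/2}$. If in addition $\Lambda(G(\sigma))\ge ce^{-s}$, then $\mu(s,\sigma)\ge\mu(s)-s^{-3/2}$.

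(v) If $0\le s-\sigma\le C\log\sigma$, then $G(\sigma)-G(s/2)\sim I(s)E(G(\sigma))$.
\end{lemma}

\begin{proof}
Since $G\to\infty$, we have $\beta\ge0$. Since $\int^\infty Ge^{-s}ds<\infty$, we cannot have $q\ge1$ eventually. This and l'H\^opital's rule give (i).

The function $sq(s)$ cannot tend to $-\infty$, because $G$ is unbounded. So it is either bounded or increases to $+\infty$. In the latter case $G$ is eventually convex, and $q$ either has a positive limit or decreases to $0$. Put $k=1+s|q(s/2)|$. In both cases we obtain
$$|q|\le Ck/s\ \text{ on }[\tfrac s2,2s],\qquad G'\ge ce^{ck}G'(\tfrac s2)\ \text{ on }[\tfrac{5s}8,2s],\qquad\log G(2s)\le Ck\log s .$$
For $\sigma\in[3s/4,2s]$, integrate $G'$ over $[5s/8,3s/4]$ and over $[\sigma-s/(4k),\sigma]$. This yields
\begin{equation}\label{muest}
\mu(s,\sigma)\le\frac Cse^{-ck},\qquad\frac{G'(\sigma)}{G(\sigma)-G(s/2)}\le\frac{Ck}s,\qquad|\partial_\sigma\mu(s,\sigma)|\le\frac{Ck}{s^2}e^{-ck}.
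\end{equation}
Assertion (ii) follows. So does the first part of (iv), since $\mu(s,\cdot)$ is decreasing. Next, under the assumption of (v),
$$0\le G(s/2)-G(\sigma/2)\le C\,\frac{s-\sigma}\sigma\,\bigl(G(\sigma)-G(\sigma/2)\bigr).$$
This holds by convexity if $sq\to\infty$, and because $G'$ is of constant order on $[\sigma/2,\sigma]$ otherwise. As $I(s)\sim I(\sigma)$ by (ii), we get (v).

Suppose $\beta>0$. Then $k\ge cs$, so $\mu$ decays exponentially and $I$ has a positive limit. Hence $E\circ g\asymp g\asymp\ell$. This gives (iii), and the second part of (iv) is trivial.

Suppose $\beta=0$. Then $k=o(s)$, so the logarithmic derivatives of $G$, $G'$ and $E\circ G$ tend to $0$. Hence $U\sim yg$, $\Theta\circ g\sim y\ell$ and $\Lambda\circ g\sim yE\circ g$. Also $G/G'\le s^C$, as is seen separately in the two cases above. This gives (iii). Finally $E\circ G\le s^KG$, so the condition $\Lambda(G(\sigma))\ge ce^{-s}$ implies $\sigma\le s+\log G(\sigma)+C\log\sigma$. Therefore $\sigma/s\to1$ and $\sigma\le s+Ck\log s$. We conclude by \eqref{muest}.
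\end{proof}

Since $|q|\le1$, the value $\ell(y)$ changes by a bounded factor when $y$ does. With $y=\Phi(m)$ we have $F=\ell/y$, $F'=(1+q)/y$ and $yg\le U$. So, for large $m$,
\begin{equation}\label{Fest}
F'\le2/\Phi,\qquad mF'-F\ge mF'/3,\qquad m^4+m^3F'=o(F^2).
\end{equation}

\subsection{The linearized operator}
We set $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$ and fix $\delta$ small. In $\overline{\Omega_\delta}$ we denote by $\bar x$ the projection of $x$ on $\partial\Omega$, and we put $\nu=\nabla d$, $u_\nu=\nu\cdot\nabla u$, $\nabla'u=\nabla u-u_\nu\nu$. Further,
$$Q_r(x,t)=(\Omega\cap B_r(x))\times(t-r^2,t),\qquad N=|\nabla u|,$$
$$\PP v=v_t-\Delta v-B\cdot\nabla v,\qquad B=F'(N)\nabla u/N\quad(B=0\text{ where }N=0).$$
Linear equations and inequalities are understood almost everywhere, for functions in $W^{2,1}_{p,loc}$ with $p$ large. We use the maximum principle, Harnack's inequality, and the H\"older and $L^p$ estimates in their standard form \cite{Li}. In particular, let $v$ be a possibly vector-valued function vanishing on $\partial\Omega$, with $|v_t-\Delta v|\le Cr^{-1}|\nabla v|+f$ in $Q_r(x,t)$. Then
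\begin{equation}\label{Lp}
r|\nabla v(x,t)|\le C\bigl(\sup|v|+r^2\sup f\bigr).
\end{equation}

\emph{Uniformity.} Fix $K_0$, and consider solutions with $\|u_0\|_{C^1}\le K_0$, at times $t<\min(T,K_0)$. For a single GBU solution we take $K_0>T$. Unless they refer to a given GBU point, all constants and thresholds below are independent of the solution, given $K_0$. By the local theory \cite{QS}, there is $t_0>0$ such that $T>4t_0$ and $u$ is bounded in $C^{2,1}(\overline\Omega\times[t_0/4,3t_0])$. From now on $t\ge t_0$. We have
$$\PP u_t=0,\qquad\PP u=F(N)-NF'(N)+h .$$
The maximum principle gives $0\le u\le C$ and $|u_t|\le M_0$.

\begin{lemma}\label{lemint}
We have $N\le C/d$.
\end{lemma}

\begin{proof}
Where $N$ is large, $\PP(N^2)=-2|D^2u|^2+2\nabla h\cdot\nabla u\le-F(N)^2/n$, because $\Delta u=u_t-h-F(N)$. Let $\chi\asymp d$ be smooth. Suppose that $\chi N$ attains a large maximum $R$ over $\Omega\times[t_0,t']$. At that point,
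$$0\le\PP\log(\chi^2N^2)\le-\frac{F^2}{nN^2}+\frac C{\chi^2}+\frac{CF'}\chi .$$
As $1/\chi=N/R$, this contradicts \eqref{Fest}.
\end{proof}

Thus GBU points lie on $\partial\Omega$, and $D^2u$ is bounded on $\{d\ge\rho\}$ for each $\rho>0$.

\section{Sharp gradient estimates}\label{secgrad}

\begin{theorem}\label{thmgrad}
Assume \eqref{H1}, \eqref{H2} and let $0<\gamma<(1+\beta)/2$. Then $|\nabla'u|^2\le CU(d)$ in $\Omega_\delta$. Moreover, at every point where $|\nabla u|$ is sufficiently large,
$$\bigl|\Phi(|\nabla u(x,t)|)-\rho\bigr|\le C\rho^{1+\gamma},\qquad\text{where }\rho=d(x)+\Phi(u_\nu(\bar x,t)).$$
\end{theorem}

For $F=m^p$ we have $\beta=1/(p-1)$, and the choice $\gamma=\beta$ yields $|\nabla u|\le\beta^\beta d^{-\beta}+C$. This sharpens \cite[Theorems 3.1 and 3.2]{AS}, for all $p>2$ and all $\Omega$.

We use coordinates $(x',y)\in\partial\Omega\times[0,\delta]$ with $y=d$. The indices $i,j,k$ are tangential. The Euclidean metric is $dy^2+\omega_y$, and
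$$\Delta=\partial_y^2+\omega^{ij}\partial_{ij}+b^j\partial_j+b\,\partial_y,\qquad z:=|\nabla'u|^2=\omega^{ij}u_iu_j,\qquad N^2=u_y^2+z .$$
Let $Y=\sum_k|\nabla u_k|$. The coefficient of $\partial_y^2$ is constant, so differentiating the equation gives
\begin{equation}\label{comm}
|\PP u_k|+|\PP u_y|\le C\bigl(1+Y+N+F'(N)\sqrt z\,\bigr).
\end{equation}
We denote by $\nabla^2u$ the Hessian of $x'\mapsto u(x',y,t)$ for the metric $\omega_0$ of $\partial\Omega$.

\begin{lemma}\label{lemtan}
In $\Omega_\delta$ we have $z\le C$ and $\nabla^2u\ge-C\omega_0$.
\end{lemma}

\begin{proof}
We may assume that $\xi\mapsto F(|\xi|)$ is smooth. Otherwise, replace $F$ by $F(\sqrt{m^2+\eps^2})$. The solutions converge in $C^{2,1}(\overline\Omega\times[t_0,t'])$ for $t'<T$, and the argument below is uniform in $\eps$.

For tangent vectors $e$ with $|e|_{\omega_0}\le1$, set $P=1+z-\nabla^2u(e,e)$. We maximize $Pe^{u-C_*t}$ over $e$ and over $\overline{\Omega_\delta}\times[t_0,t']$. The function $P$ equals $1$ for $y=0$, and is bounded for $y=\delta$ and for $t=t_0$. It thus suffices to exclude a maximum at any other point $(x_1',y_1,t_1)$, when $C_*$ is large.

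At such a point, we may take either $e=0$, or $|e|=1$ and $\nabla^2u(e,e)<0$. Choose normal coordinates for $\omega_{y_1}$ at $x_1'$, with $e$ parallel to $\partial_1$. Extend $e$ as $|e|\,\partial_1/|\partial_1|_{\omega_0}$. Then
$$P=1+z-\psi u_{11}+\psi^ku_k ,$$
where $\psi,\psi^k$ depend on $x'$ only and are bounded in $C^2$. Either they all vanish identically, or $\psi\ge c$.

The following computations are made at the maximum point, where $\partial_k\omega^{ij}=0$ and $1+z\le P$. Put $\Xi=1+N+F'(N)$. If $N>0$, the Cauchy-Schwarz inequality gives $N\partial_{11}N\ge\nabla u\cdot\nabla u_{11}-Cz$. Since $F''\ge0$, it follows that
$$\partial_{11}[F(N)]\ge B\cdot\nabla u_{11}-CF'(N)\sqrt z .$$
This is also true if $N=0$, since $F(N)$ is then minimal. The third order terms in the commutator of $\partial_{11}$ and $\Delta$ carry the factor $\partial_1\omega^{ij}=0$. Together with \eqref{comm}, we get
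$$-\PP u_{11}\le C(Y+P\,\Xi),\qquad\PP(\psi^ku_k)\le C(Y+P\,\Xi),\qquad\PP z\le-cY^2+CP\,\Xi .$$
If $\psi\not\equiv0$, then $|u_{11}|\le CP$. The identity $\nabla P=-P\nabla u$ then gives $|\nabla u_{11}|\le C(P+PN+\sqrt P\,Y)$. Hence
$$\PP P\le-cY^2+C\sqrt P\,Y+CP\,\Xi\le CP\,\Xi ,$$
and therefore
$$0\le\PP(\log P+u-C_*t)\le C\,\Xi+N^2+F(N)-NF'(N)+h-C_* .$$
By \eqref{Fest}, the right-hand side is negative for large $C_*$, whatever the value of $N$.
\end{proof}

By Lemma \ref{lemtan} and the equation, $u_{yy}+F(N)\le C(1+|u_y|)$. So $u_{yy}\le C$, and integrating from $y=\delta$ we get $u_y\ge-C$. Where $u_y$ is large we have $\partial_y\Phi(u_y)\ge1/2$, whence $\Phi(u_y)\ge y/2$. It follows that $0\le u\le CU(y)$.

A function $f$ on $\partial\Omega$ with $\nabla^2f\ge-C\omega_0$ satisfies $|\nabla f|^2\le2C\operatorname{osc}f$, by Taylor's formula along geodesics. We have thus proved
\begin{equation}\label{rough}
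u\le CU(d),\qquad|\nabla'u|^2\le CU(d),\qquad B\cdot\nu\ge\tfrac12|B|-C\qquad\text{in }\Omega_\delta .
\end{equation}

For a large constant $\bar m$, define
$$A=\Phi\bigl(\max(u_\nu,\bar m)\bigr),\qquad a=A|_{\partial\Omega},\qquad\mathcal S=\{x\in\overline{\Omega_\delta},\ u_\nu\ge\bar m\}.$$
On $\mathcal S$ we have $d\le2A$ and $t>2t_0$. If $(x,t)\in\mathcal S$, then $\mathcal S$ contains the segment $[\bar x,x]\times\{t\}$.

\begin{proposition}\label{propA}
If $\bar m$ is large enough, then on $\mathcal S$
\begin{equation}\label{Aest}
|\nabla A-\nu|+\Bigl|\frac{\Phi(N)}A-1\Bigr|\le C\frac{\sqrt{U(A)}}{\ell(A)},\qquad|A_t|\le\frac C{\ell(A)},\qquad|\PP u_\nu|\le\frac CA .
\end{equation}
Moreover $|\nabla A|+A|A_t|<2$ on $\mathcal S$, and $|B|\le C/A$ in $Q_{A/10}(x,t)$ for $(x,t)\in\mathcal S$, where $A=A(x,t)$.
\end{proposition}

\begin{proof}
Assume that $|\nabla A|+A|A_t|<2$ on $\mathcal S\cap\{t<t_1\}$. Take $(x,t)\in\mathcal S$ with $t\le t_1$. Write $A=A(x,t)$ and $r=A/10$. The constants in this proof do not depend on $\bar m$.

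In $Q_r(x,t)$ we have $d\le3A$ and $u_\nu\le g(A/2)$. Hence $|\nabla'u|\le C\sqrt{U(A)}$ by \eqref{rough}. Lemma \ref{lemF}(i) shows that
\begin{equation}\label{small}
\sqrt{U(A)}/\ell(A)=A^{(1+\beta)/2+o(1)}.
\end{equation}
Since $g(A/4)-g(A/2)\ge c\ell(A)$, we deduce that $N\le g(A/4)\le4U(A)/A$ in this cylinder. So $|B|\le C/A$ there.

Now apply \eqref{Lp} to $u_t$ and, using \eqref{comm}, to the vector $(u_k)_k$. These functions vanish on $\partial\Omega$. We obtain, at $(x,t)$,
$$|\nabla u_t|\le C/A,\qquad Y\le C\sqrt{U(A)}/A .$$
Also $0\le F(N)-F(u_y)\le F'(N)\sqrt z\le C\sqrt{U(A)}/A$. The equation therefore gives
$$|u_{yy}+F(u_y)|\le C\sqrt{U(A)}/A .$$
We have $\partial A=-\partial u_y/F(u_y)$ for any first order derivative $\partial$, and $F(u_y)=\ell(A)/A$. Moreover $0\le A-\Phi(N)\le\sqrt z/F(u_y)$. These facts and \eqref{comm} give \eqref{Aest} at $(x,t)$.

For large $\bar m$, \eqref{Aest} and \eqref{small} imply $|\nabla A|+A|A_t|\le3/2$. Hence there is no first time at which this quantity reaches $2$ on $\mathcal S$.
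\end{proof}

Theorem \ref{thmgrad} follows from \eqref{rough}, \eqref{Aest} and \eqref{small}, by integration along the normal. We shall use the following consequences, valid on $\mathcal S$:
\begin{equation}\label{Best}
A=(a+d)(1+O(A^{1/3})),\qquad |B-(B\cdot\nu)\nu|\le CA^{-2/3},\qquad AB\cdot\nu\to1+\beta\ \text{ as }A\to0 .
\end{equation}
Here $a$ is evaluated at $(\bar x,t)$. We also have $|B|\le4/d$ for small $d$. The function $A$ extends continuously to $t=T$. The GBU points are the zeros of $a(\cdot,T)$, and they form a nonempty compact set when $T<\infty$.

Finally we introduce $\theta=a|\log a|^{-K_2}$, where $K_2=2(K+K_1+2)$. By \eqref{Aest} and Lemma \ref{lemF}(iii), after enlarging $\bar m$,
\begin{equation}\label{theta}
|\theta_t|+|\nabla'\sqrt\theta|\le|\log\theta|^{-K-1}\qquad\text{on the lateral boundary}.
\end{equation}

\section{The blow-up law: proof of Theorem \ref{thmlaw} and Corollary \ref{cornorm}}\label{secrate}

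\subsection{An alternative for the sign of $u_t$}
We begin with a Hopf lemma which is uniform in $t$ and in the scale. Set $C_0=20n$.

\begin{lemma}\label{lemHopf}
Let $r$ be small, $0<\rho\le r/C_0$, $M>0$ and $x_1\in\partial\Omega$. Suppose that, in $Q_r(x_1,t_1)\cap\{d<\rho\}$,
$$\PP f\ge-M|B|/r,\qquad f\ge-M .$$
Suppose also that $f\ge0$ for $d=0$, and $f\ge C_0M\rho/r$ for $d=\rho$. Then $f(x_1+y\nu,t_1)\ge My/r$ for $0\le y\le\rho$.
\end{lemma}

\begin{proof}
By \eqref{rough}, $-\PP(d+d^2/r)\ge1/r+|B|/2$ for $d\le r$, if $r$ is small. Hence
$$\phi=\frac{C_0M}{2r}\Bigl(d+\frac{d^2}r\Bigr)-\frac{2M}{r^2}\bigl(|x-x_1|^2+t_1-t\bigr)$$
satisfies $\PP\phi\le-M|B|/r$. As $\phi\le f$ on the parabolic boundary, we get $f\ge\phi$.
\end{proof}

\begin{lemma}\label{lemalt}
There is $\alpha=\alpha(n)>0$ such that each GBU point $x_0$ satisfies one of the following:

(a) $u_t\ge cd$ near $(x_0,T)$, for some $c>0$;

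(b) $|u_t|\le Cr^{4\alpha}$ in $Q_r(x_0,T)$, for all small $r$.

\noindent Moreover (a) holds if $u_t\ge0$ near $(x_0,T)$.
\end{lemma}

\begin{proof}
Write $Q_r=Q_r(x_0,T)$. Let $r$ be small, and let $v$ be a multiple of $u_t$ with $|v|\le1$ in $Q_r$. Put $\Gamma=Q_{r/2}\cap\{d=r/(8C_0)\}$. If $v\ge1/2$ on $\Gamma$, then Lemma \ref{lemHopf}, with radius $r/4$, gives $v\ge4d/r$ near $(x_0,T)$.

Otherwise $v(x_2,t_2)<1/2$ for some $(x_2,t_2)\in\Gamma$. Since $|B|\le4/d$, the interior H\"older estimate gives $v(x_2,t_2-2\vartheta^2r^2)\le3/4$ for some small $\vartheta=\vartheta(n)$. By a chain of Harnack inequalities,
$$1-v\ge2c\quad\text{on }Q_{\vartheta r}\cap\{d=\vartheta r/(2C_0)\},\qquad c=c(n)>0 .$$
Apply Lemma \ref{lemHopf} to $f=1-v-c$, with $M=c$ and radius $\vartheta r/2$. It gives $v\le1-c$ in $Q_{\vartheta r/(2C_0)}$.

The same argument applies to $-v$. But $u_t\le0$ near $(x_0,T)$ is impossible, since $u_\nu(x_0,t)\to\infty$. Thus, if (a) fails, $\sup_{Q_r}|u_t|$ is reduced by the factor $1-c$ whenever $r$ is multiplied by $\vartheta/(2C_0)$. This is (b).

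If $u_t\ge0$ in $Q_r$, then $u_t\not\equiv0$ there. Harnack's inequality and Lemma \ref{lemHopf} then give (a).
\end{proof}

\subsection{Construction of auxiliary functions}\label{secaux}
Fix a \emph{center} $(x_1,t_1)\in\partial\Omega\times(0,T]$ at which $\tau_1:=\theta(x_1,t_1)$ is small. We allow $t_1=T$ only when $x_1$ is a GBU point, and then $\tau_1=0$. In this subsection and the next two, we write
$$\tau=t_1+\tau_1-t=e^{-s},\qquad\xi=|x-x_1|/\sqrt\tau,\qquad X=\sqrt\tau/A .$$
For a small $\tau_0=e^{-s_0}>\tau_1$, we work in
$$\DD=\bigl\{\tau_1<\tau\le\tau_0,\ \ |\bar x-x_1|\le s^K\sqrt\tau,\ \ d\le s^K\sqrt\tau\bigr\}.$$
Its parabolic boundary consists of the \emph{initial slice} $\tau=\tau_0$, the \emph{bottom} $d=0$, and a \emph{lateral part}, on which $\xi\ge s^K/2$. Integrating \eqref{theta}, first in time and then along $\partial\Omega$, we see that on the bottom
\begin{equation}\label{bottom}
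\theta\le4\tau,\qquad\text{hence}\qquad\sigma:=|\log a|\ge s-C\log s .
\end{equation}
In particular $\DD\subset\mathcal S$ and $a=o(\sqrt\tau)$. Here $o(\cdot)$ refers to $s\to\infty$. In the same way, for each fixed $R$,
\begin{equation}\label{flat}
\theta/\tau_1\to1\quad\text{as }\tau_1\to0^+,\ \text{ uniformly on the part of the bottom where }\tau\le R\tau_1 .
\end{equation}

Our auxiliary functions are made of the two blocks
$$w=\frac{u_\nu-G(s/2)}{G'(s/2)},\qquad\zeta=2+\xi^2-\frac{2d}{\sqrt\tau}\ge\frac{1+\xi^2}3 .$$
Since $u_\nu=G(s/2+\log X)$ and $|q|\le1$, we have
\begin{equation}\label{west}
-1/X\le w\le X,\qquad1/X\le C(1+\xi)\le C\zeta .
\end{equation}
Also $w\le w(\bar x,t)=1/(2\mu(s,\sigma))$, because $A$ increases along normals.

We have $\tau\partial_t=\partial_s$ and $G'(s/2)\ge c\tau^{1/8}$. So the last estimate in \eqref{Aest} gives
\begin{equation}\label{Pw}
\tau\PP w=-\tfrac12-\tfrac12q(s/2)\,w+O(\tau^{1/4}X).
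\end{equation}
Next,
$$\tau\PP\zeta=\xi^2-d/\sqrt\tau-2n-2B\cdot(x-x_1)+2\sqrt\tau\,(\Delta d+B\cdot\nu).$$
Note that $(x-x_1)\cdot\nu=d+O(|x-x_1|^2)$. Hence \eqref{Best} gives $B\cdot(x-x_1)\le C+o(1)X$, as well as $2\sqrt\tau\,B\cdot\nu\ge\frac32X$. Therefore
\begin{equation}\label{Pzeta}
\tau\PP\zeta\ge X+\zeta-C_1 .
\end{equation}

Let $\eta_0\ge0$ be small, and let $C_2,C_3$ be constants. We set $\eta(s)=s^{-3/2}+\eta_0e^{-(s-s_0)/4}$ and
\begin{equation}\label{defW}
W^\pm=J^\pm(s)\bigl[1-2\lambda^\pm(s)w\pm C_2\eta\zeta\bigr],\qquad J^\pm(s)=I(s)\exp\Bigl(\pm C_3\int_{s_0}^s\eta\Bigr).
\end{equation}
Here $\lambda^-=\mu+\eta$, while $\lambda^+$ is either $\mu-\eta$ or $(\mu-\eta)_+$.

\begin{lemma}\label{lemW}
There exist $C_2,C_3$ such that, for $s_0$ large and $\eta_0$ small:

(i) $\PP W^-\le0\le\PP W^+$ in $\DD$.

(ii) $W^-\le0$ on the bottom and on the lateral part, and $W^-\le C(s_0)d$ on the initial slice.

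(iii) Assume that $\Lambda(u_\nu)\ge c\tau$ on the bottom, with $s_0$ large depending on $c$. Then $W^+\ge I\eta\zeta$ in $\DD$. In particular $W^+\ge s^{1/2}/12$ on the lateral part.
\end{lemma}

\begin{proof}
(i) Write $\lambda=\lambda^\pm$. Using $I'=-\mu I$ and \eqref{Pw}, we find
\begin{align*}
\pm\frac{\tau\PP W^\pm}{J^\pm}={}&C_3\eta\pm(\lambda-\mu)\pm\bigl[2\lambda(\mu\mp C_3\eta)-2\lambda'+\lambda q(s/2)\bigr]w+O(\eta X)\\
&+C_2\eta\bigl[\tau\PP\zeta+(\eta'/\eta-\mu\pm C_3\eta)\zeta\bigr].
\end{align*}
Given $C_3$, we take $s_0$ large and $\eta_0$ small so that $\mu+C_3\eta\le1/4$, $C_3\mu\le1$ and $|\eta'|\le\eta/4$. We have $|\lambda-\mu|\le\eta$. By Lemma \ref{lemF}(ii), the coefficient of $w$ is at most $C\eta$ in absolute value, with $C$ independent of $C_2,C_3$. By \eqref{west} and \eqref{Pzeta}, the right-hand side is at least
$$\eta\bigl[C_3-1-C(X+\zeta)+C_2(X+\zeta/2-C_1)\bigr].$$
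This is nonnegative for $C_2\ge2C$ and $C_3=1+C_1C_2$. We also take $C_2$ so large that
\begin{equation}\label{C2}
H:=2w+C_2\zeta\ge|w|+\zeta .
\end{equation}

(ii) On the bottom, \eqref{bottom} and Lemma \ref{lemF}(iv) give $2\lambda^-w=\lambda^-/\mu(s,\sigma)\ge1$. On the lateral part,
$$W^-/J^-\le1+C(\mu+\eta)\xi-C_2\eta\xi^2/3<0,$$
since $\xi\ge s^2/2$. On the initial slice, $W^->0$ forces $u_\nu\le C(s_0)$. Hence $(W^-)_+$ is Lipschitz along normals, by Proposition \ref{propA}, and it vanishes for $d=0$.

(iii) If $\lambda^+\ge0$, Lemma \ref{lemF}(iv) gives $2\lambda^+w\le\lambda^+/\mu(s,\sigma)\le1$. If $\lambda^+<0$, then $|\lambda^+|\le\eta$, so $-2\lambda^+w\ge-2\eta w_-$, and we use \eqref{C2}. The last assertion follows from $I\ge s^{-K}$.
\end{proof}

\subsection{Passing through the boundary layer}
Let $t_1<T$, and put
$$m=u_\nu(x_1,t_1),\qquad a_1=\Phi(m),\qquad r_1=\sqrt{\tau_1},\qquad s_1=|\log\tau_1|,\qquad D=m-g(r_1).$$
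As $m\to\infty$ we have $a_1/r_1\to0$ and, by Lemma \ref{lemF}(v),
\begin{equation}\label{Dsim}
D\sim I(s_1)E(m).
\end{equation}
For a constant $R$, let $Q^*=Q_{Rr_1}(x_1,t_1)\cap\{d<r_1\}$. We call $\{d=r_1\}$ its \emph{top}. For $R,s_0,\eta_0$ fixed and $m\to\infty$, we have $Q^*\subset\DD$. On the top, $w$ and $\zeta$ are bounded, so
\begin{equation}\label{top}
\frac{W^\pm}{I(s_1)}\to\exp\Bigl(\pm C_3\int_{s_0}^\infty\eta\Bigr)\qquad\text{uniformly on the top of }Q^* .
\end{equation}

\begin{lemma}\label{leminner}
Let $\eps\in(0,1/4)$ and $M\ge1$. There exists $R$ such that the following holds for all large $m$. Let $\PP v=0$ and $v\ge0$ in $Q^*$, with $v=0$ on $\partial\Omega$.

(i) If $v\ge1$ on the top, then $v(x_1+y\nu,t_1)\ge cyF(m)/D$ for $0\le y\le a_1$.

(ii) If $v\le M$ in $Q^*$ and $|v-1|\le\eps$ on the top, then $|v_\nu(x_1,t_1)D/F(m)-1|\le C\eps$, with $C$ independent of $\eps$ and $M$.
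\end{lemma}

\begin{proof}
Set $Z=(m-u_\nu)/D$ and $\kappa=\ell(a_1)/D$. Since $D=\int_{a_1}^{r_1}\ell(y)\,dy/y$, we have $D\ge c\ell(r_1)$ and $\kappa\le C$. Let $R$ be fixed and $m\to\infty$. By \eqref{flat} and \eqref{Best}, $A/(a_1+d)\to1$ uniformly in $Q^*$. Consequently
$$Z=o(\kappa)\ \text{ for }d=0,\qquad Z\asymp\kappa\ \text{ for }d=a_1,\qquad Z=1+o(1)\ \text{ for }d=r_1 .$$
Moreover $Z$ increases along normals, and $|\PP Z|\le C/(AD)=o(|B|/r_1)$. Let $\varrho=o(\kappa)$ be the supremum of $|Z|$ on $\{d=0\}$.

(i) The function $f=v-Z/2+\varrho$ satisfies $f\ge-1$. It is nonnegative for $d=0$, and at least $1/4$ on the top. For $R$ large we may apply Lemma \ref{lemHopf}, with $\rho=r_1$ and $r=Rr_1/2$, at all boundary points of $Q_{Rr_1/2}(x_1,t_1)$. Thus $f\ge0$ in $Q_{r_1}(x_1,t_1)$, and so $v\ge c\kappa$ there for $d=a_1$. Apply Lemma \ref{lemHopf} again, to $v$, with $\rho=a_1$ and $r=C_0a_1$. Since $\kappa/a_1=F(m)/D$, we obtain (i).

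(ii) Take $R$ large depending on $\eps$ and $M$. The same argument applies to $v-(1-2\eps)Z+\varrho$ and to $(1+2\eps)Z-v+\varrho$. Hence $|v-Z|\le2\eps|Z|+\varrho\le C\eps\kappa$ in $Q_{a_1}(x_1,t_1)$. By \eqref{Lp},
$$|(v-Z)_\nu(x_1,t_1)|\le C\eps\kappa/a_1+C/D\le C\eps F(m)/D .$$
Finally $Z_\nu(x_1,t_1)=F(m)A_\nu/D$, and $A_\nu\to1$.
\end{proof}

\begin{proposition}\label{proplow}
For each small $r>0$ there exist $c,m'>0$ with the following property. Let $x_1\in\partial\Omega$, $t_1<T$ and $m=u_\nu(x_1,t_1)\ge m'$. Suppose that $\PP v=0$ and $v\ge d$ in $Q_r(x_1,t_1)$, with $v=0$ on $\partial\Omega$. Then
$$v(x_1+y\nu,t_1)\ge c\,y\,\frac{F(m)}{E(m)},\qquad0\le y\le\Phi(m).$$
\end{proposition}

\begin{proof}
Take $\eta_0=0$, and fix $s_0$ so large that $\DD\subset\overline{Q_r(x_1,t_1)}$. By Lemma \ref{lemW} and the maximum principle, $v\ge cW^-$ in $\DD$. By \eqref{top}, $v\ge cI(s_1)$ on the top of $Q^*$. We conclude by Lemma \ref{leminner}(i) and \eqref{Dsim}.
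\end{proof}

\subsection{Proof of Theorem \ref{thmlaw}}
Let $x_0$ be a GBU point. Assume first that (b) holds in Lemma \ref{lemalt}. We have $a(x_0,t)\le2\sqrt{T-t}$ by Proposition \ref{propA}. So \eqref{Lp}, applied to $u_t$ in $Q_{a/10}(x_0,t)$, gives
$$|\partial_t\Theta(u_\nu(x_0,t))|=a\,|\partial_tu_\nu(x_0,t)|\le C(T-t)^{2\alpha}.$$
Hence
\begin{equation}\label{deg}
\Theta(u_\nu(x_0,t))\le C(T-t)^{1+2\alpha}.
\end{equation}
By Lemma \ref{lemF}(iii), this implies the estimate in Theorem \ref{thmlaw}(ii). That estimate is incompatible with \eqref{law}. In view of the last assertion of Lemma \ref{lemalt}, it remains to prove that (a) implies \eqref{law}. So we assume (a).

\smallskip
{\bf Step 1.} {\it Two-sided bounds.} By Proposition \ref{proplow}, $\partial_t\Lambda(u_\nu)\le-c$ on the lateral boundary near $(x_0,T)$. Hence $\Lambda(u_\nu)\ge c(T-t)$ there.

Consider a center equal or close to $(x_0,T)$, and let $s_0$ be large. We claim that $\Lambda(u_\nu)\ge c\tau$ on the bottom of $\DD$. For $\tau\ge2\tau_1$, this holds because $T-t\ge\tau/2$. For $\tau\le2\tau_1$, it follows from $\Lambda(u_\nu)\ge a\ge\theta$ and \eqref{flat}.

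Take $\eta_0=0$ and $\lambda^+=(\mu-\eta)_+$. Lemma \ref{lemW} and the maximum principle yield $cW^-\le u_t\le CW^+$ in $\DD$. By \eqref{west} we have $-\lambda^+w\le C(1+\xi)/s$. Therefore
\begin{equation}\label{two}
cW^-\le u_t\le C\,I(s)\,(1+s^{-3/2}\zeta)\qquad\text{in }\DD,
\end{equation}
with constants independent of the center.

\smallskip
{\bf Step 2.} {\it A limit along a sequence of scales.} Take the center $(x_0,T)$, with $\nu(x_0)=e_n$. For $\rho\to0$, consider
$$V_\rho(x,t)=u_t(x_0+\rho x,T+\rho^2t)/I(2|\log\rho|).$$
We use \eqref{two}, \eqref{bottom}, \eqref{Best}, interior estimates, and the fact that $I'/I\to0$. Along a sequence $\rho_j\to0$, these functions converge locally uniformly in $\{x_n>0,\ t<0\}$ to a solution of
$$V_t=\Delta V+\frac{1+\beta}{x_n}V_{x_n},\qquad c\le V\le C .$$
This is the Kolmogorov equation of a Brownian motion in $\R^{n-1}$ times a Bessel process of dimension $2+\beta\ge2$. That process never reaches $\{x_n=0\}$. So if $p_\vartheta(x,\cdot)$ denotes its transition density,
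$$V(x,t)=\int p_\vartheta(x,x')V(x',t-\vartheta)\,dx'\qquad\text{for all }\vartheta>0 .$$
By scaling,
$$\|p_\vartheta(x,\cdot)-p_\vartheta(0,\cdot)\|_1=\|p_1(x/\sqrt\vartheta,\cdot)-p_1(0,\cdot)\|_1\to0\qquad\text{as }\vartheta\to\infty .$$
Thus $V$ does not depend on $x$, and so it equals a constant $L>0$.

\smallskip
{\bf Step 3.} {\it Trapping at all smaller scales.} We now use \eqref{defW} with a small $\eta_0>0$, with $\lambda^+=\mu-\eta$, and with $\tau_0=\rho_j^2$. We claim that, for $j$ large and for all centers sufficiently close to $(x_0,T)$ (depending on $j$),
\begin{equation}\label{trap}
LW^-\le u_t\le LW^+\qquad\text{in }\DD .
\end{equation}
By Lemma \ref{lemW} and $0\le u_t\le M_0$, only the initial slice has to be examined. There $W^\pm/I=1-2\mu w\pm\eta H$, with $H$ as in \eqref{C2}. So, for large $j$, it suffices to show that
\begin{equation}\label{init}
\Bigl|\frac{u_t}{LI}-1\Bigr|\le\frac{\eta_0}2H .
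\end{equation}
By \eqref{two}, the left-hand side is at most $C_4(1+s_0^{-3/2}H)$. Thus \eqref{init} holds where $H\ge4C_4/\eta_0$, once $j$ is large.

On the remaining set, $\xi$ and $w$ are bounded. The function $w$ is increasing in $X$. For fixed $X\ge1$, it tends to $\int_0^{\log X}e^{\beta z}dz\ge\log X$ as $s\to\infty$. Hence $X$ is bounded on this set. As $a=o(\sqrt{\tau_0})$, we get $d\ge c(\eta_0)\sqrt{\tau_0}$. After rescaling, the set therefore lies in a fixed compact subset of $\{x_n>0,\ t<0\}$. There \eqref{init} follows from Step 2 and $H\ge1/3$. This proves \eqref{trap}.

\smallskip
{\bf Step 4.} {\it Conclusion.} Let $\eps\in(0,1/4)$. Choose $\eta_0$ small and then $j$ large, so that the limits in \eqref{top} are within $\eps/2$ of $1$. Let the center $(x_1,t_1)$ tend to $(x_0,T)$, with $t_1<T$. By \eqref{two} and \eqref{trap}, Lemma \ref{leminner}(ii) applies to $v=u_t/(LI(s_1))$. With \eqref{Dsim}, we obtain
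$$\limsup\Bigl|\frac{E(m)\,\partial_tu_\nu(x_1,t_1)}{L\,F(m)}-1\Bigr|\le C\eps .$$
Since $\eps$ is arbitrary, \eqref{law} follows, with $L(x_0)=L$. \qed

\begin{proof}[Proof of Corollary \ref{cornorm}]
If some GBU point is degenerate, then \eqref{norm} holds with $L_*=0$. Otherwise, \eqref{law} says that $-\partial_t\Lambda(u_\nu)\to L(x_0)$ as $(x,t)\to(x_0,T)$, for each $x_0$ in the compact GBU set. So $L$ is continuous on that set, and it has a minimum $L_*>0$. Integrating in time, and recalling that $u_\nu$ is bounded away from the GBU set, we get
$$\Lambda\bigl(\max_{\partial\Omega}u_\nu(\cdot,t)\bigr)\sim L_*(T-t).$$
By Theorem \ref{thmgrad}, $\Phi(\|\nabla u(t)\|_\infty)\sim\Phi(\max_{\partial\Omega}u_\nu)$. The function $\Lambda\circ g$ is increasing, concave and vanishes at $0$, so it preserves this equivalence.
\end{proof}

\section{Generic and minimal solutions: proof of Theorems \ref{thmgen} and \ref{thmmin}}\label{secgen}

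In this section we use that the constants in Sections \ref{secprel} and \ref{secgrad}, Lemma \ref{lemHopf} and Proposition \ref{proplow} are uniform with respect to the solution.

\begin{proof}[Proof of Theorem \ref{thmgen}(ii)]
By comparison, $\lambda\mapsto T(u_0+\lambda\varphi)$ is finite and nonincreasing. We claim that, if $v_0\in\mathcal G\setminus\mathcal G_0$, then
\begin{equation}\label{jump}
T(v_0)-T(v_0+\eps\varphi)\ge c\,\eps^{1/(1+\alpha)}\qquad\text{for small }\eps>0 .
\end{equation}
Granting this, the Stieltjes measure of our monotone function has positive upper density of order $1/(1+\alpha)$ at each exceptional $\lambda$. The assertion then follows from Vitali's covering lemma.

Let $u,\tilde u$ be the solutions starting from $v_0$ and $v_0+\eps\varphi$, with existence times $T\ge\tilde T$. Let $x_0$ be a degenerate GBU point of $u$. Let $S$ solve $\PP S=0$, with $S(0)=\varphi$ and $S=0$ on $\partial\Omega$. By Harnack's inequality and Lemma \ref{lemHopf}, $S\ge cd$ near $(x_0,T)$. Convexity of $F(|\cdot|)$ gives $\PP(\tilde u-u)\ge0$. Hence $\tilde u\ge u+\eps S\ge\eps S$ for $t<\tilde T$.

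We may assume that $\tilde T$ is close to $T$, since otherwise \eqref{jump} is clear. For $t<\tilde T$ close to $\tilde T$, put $a=a(x_0,t)$. Proposition \ref{proplow} applied to $S$, and \eqref{rough} applied to $\tilde u$, give
$$c\,\eps\,\frac{\ell(a)}{E(g(a))}\le\eps S(x_0+a\nu,t)\le\tilde u(x_0+a\nu,t)\le CU(a).$$
By Lemma \ref{lemF}(iii) and \eqref{deg}, it follows that $\eps\le C(T-t)^{1+\alpha}$. Letting $t\to\tilde T$, we get \eqref{jump}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgen}(i)]
Let $u_0\in\mathcal G_0$. Let $u^k$ be solutions whose data converge to $u_0$ in $\XX$, with existence times $T_k$. Then $\liminf T_k\ge T$, and $u^k\to u$ in $C^{2,1}$ on compact subintervals of $(0,T)$. Denote by $\mathcal N_\rho$ the $\rho$-neighborhood in $\overline\Omega$ of the GBU set of $u$. By compactness, there are small $r,c>0$ such that $u_t\ge cd$ in $\mathcal N_{8r}\times[T-8r^2,T)$.

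Set $M=cr/(2C_0)$. Choose $\rho\le r/C_0$ such that $C_0M_0\rho/r\le M$. The functions $u^k_t$ are equicontinuous on $\{d\ge\rho\}$. So, for any small $\eps>0$, all large $k$, and $T_k'=\min(T_k,T+\eps)$,
$$u^k_t\ge cd/2\qquad\text{in }(\mathcal N_{8r}\cap\{d\ge\rho\})\times[T-8r^2,T_k').$$
Lemma \ref{lemHopf}, applied to $u^k_t+C_0M_0\rho/r$, shows that $u^k_t\ge-M$ in $\mathcal N_{4r}\times[T-4r^2,T_k')$. A second application, to $u^k_t$ and with height $r/C_0$, gives
\begin{equation}\label{pos}
u^k_t\ge\frac{cd}{2C_0}\qquad\text{in }\mathcal N_{2r}\times[T-2r^2,T_k').
\end{equation}

Let $x_0$ be a GBU point of $u$. By Proposition \ref{proplow}, we have $\partial_t\Lambda(u^k_\nu(x_0,t))\le-c'$ whenever $t\in[T-r^2,T_k')$ and $u^k_\nu(x_0,t)\ge m'$. Here $c',m'$ do not depend on $k$ or $\eps$. Fix $t'<T$ so close to $T$ that $u_\nu(x_0,t')>m'$ and $\Lambda(u_\nu(x_0,t'))<c'\eps$. The same inequalities hold for $u^k$ when $k$ is large. Since $\Lambda>0$, this forces $T_k<T+\eps$. Thus $T_k\to T$.

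Finally, $a$ is bounded below on $\partial\Omega\setminus\mathcal N_r$ up to time $T$. By the uniform bound $|\partial_ta^2|\le4$, the same is true for $u^k$ up to time $T_k$, for large $k$. So all GBU points of $u^k$ lie in $\mathcal N_r$. They are nondegenerate by \eqref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmin}]
The solutions $u^k$ with data $(1-1/k)u_0$ are global, and we take $K_0>T+1$. Since $|u^k_t|\le M_0$, we have $u^k\to u$ for $t\le T$.

We use semiconvexity in time, as in \cite[Section 5]{AS}. By convexity of $F(|\cdot|)$, the centered second difference quotients of $u^k$ in time are supersolutions of its linearized equation, and they vanish on $\partial\Omega$. They are bounded in $L^2(\Omega\times(t_0/2,2t_0))$. By the local maximum principle they are bounded below at $t=t_0$, hence at all later times. Thus, for small $\tau>0$,
\begin{equation}\label{semi}
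2u^k(x,T)\le u^k(x,T-\tau)+u^k(x,T+\tau)+C\tau^2 .
\end{equation}

Let $x_0$ be a GBU point of $u$. Put
$$a=a(x_0,T-\tau),\qquad x=x_0+a\nu,\qquad\Theta=\Theta(g(a))=\int_0^a\ell\ge c\,a\ell(a).$$
We integrate along the normal the first relation in \eqref{Best}, for $u^k$ and for $u$. Recalling that $a(x_0,T)=0$, we find
\begin{gather*}
u^k(x,T+\tau)\le U(a)+Ca^{1/3}\Theta,\qquad u(x,T)\ge U(a)-Ca^{1/3}\Theta,\\
u(x,T-\tau)\le\int_0^ag(a+y)\,dy+Ca^{1/3}\Theta\le U(a)-c\,\Theta+Ca^{1/3}\Theta .
\end{gather*}
In the last step we used $g(y)-g(a+y)\ge g(y)-g(2y)\ge c\ell(y)$. Letting $k\to\infty$ in \eqref{semi}, we obtain $(c-Ca^{1/3})\Theta\le C\tau^2$. Hence $\Theta\le C\tau^2$ for small $\tau$. By Lemma \ref{lemF}(iii), $x_0$ is degenerate.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A. Attouchi, Ph. Souplet, Gradient blow-up rates and sharp gradient estimates for diffusive Hamilton-Jacobi equations, Calc. Var. Partial Differential Equations 59 (2020), 153.
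\bibitem{BdL} G. Barles, F. Da Lio, On the generalized Dirichlet problem for viscous Hamilton-Jacobi equations, J. Math. Pures Appl. 83 (2004).
\bibitem{BHK} J. B. van den Berg, J. Hulshof, J. R. King, Formal asymptotics of bubbling in the harmonic map heat flow, SIAM J. Appl. Math. 63 (2003).
\bibitem{CG} G. R. Conner, C. P. Grant, Asymptotics of blowup for a convection-diffusion equation with conservation, Differential Integral Equations 9 (1996).
\bibitem{DS} D. De Silva, O. Savin, A short proof of boundary Harnack principle, J. Differential Equations 269 (2020).
\bibitem{FRS} A. Figalli, X. Ros-Oton, J. Serra, Generic regularity of free boundaries for the obstacle problem, Publ. Math. IH\'ES 132 (2020).
\bibitem{FPS} R. Filippucci, P. Pucci, Ph. Souplet, A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton-Jacobi equations, Comm. Partial Differential Equations 45 (2020).
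\bibitem{FM} A. Friedman, B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985).
\bibitem{FI} Y. Fujishima, N. Ioku, Existence and nonexistence of solutions for the heat equation with a superlinear source term, J. Math. Pures Appl. 118 (2018).
\bibitem{GH} J.-S. Guo, B. Hu, Blowup rate estimates for the heat equation with a nonlinear gradient source term, Discrete Contin. Dyn. Syst. 20 (2008).
\bibitem{LL} J.-M. Lasry, P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, Math. Ann. 283 (1989).
\bibitem{Li} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.
\bibitem{MS} N. Mizoguchi, Ph. Souplet, Complete classification of gradient blow-up and recovery of boundary condition for the viscous Hamilton-Jacobi equation, arXiv:2110.12934.
\bibitem{Ni} S. E. Nikitin, Boundary gradient asymptotics for superquadratic viscous Hamilton-Jacobi equations via optimal control, arXiv:2611.27484.
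\bibitem{PS} A. Porretta, Ph. Souplet, Blow-up and regularization rates, loss and recovery of boundary conditions for the superquadratic viscous Hamilton-Jacobi equation, J. Math. Pures Appl. 133 (2020).
\bibitem{QS} P. Quittner, Ph. Souplet, Superlinear Parabolic Problems, 2nd ed., Birkh\"auser, 2019.
\bibitem{RS} P. Rapha\"el, R. Schweyer, Stable blowup dynamics for the 1-corotational energy critical harmonic heat flow, Comm. Pure Appl. Math. 66 (2013).
\bibitem{Ro} M. Rosenlicht, Hardy fields, J. Math. Anal. Appl. 93 (1983).
\bibitem{So} Ph. Souplet, Gradient blow-up for multidimensional nonlinear parabolic equations with general boundary conditions, Differential Integral Equations 15 (2002).
\bibitem{SZ} Ph. Souplet, Q. S. Zhang, Global solutions of inhomogeneous Hamilton-Jacobi equations, J. Anal. Math. 99 (2006).
\bibitem{ZH} Z. Zhang, B. Hu, Rate estimates of gradient blowup for a heat equation with exponential nonlinearity, Nonlinear Anal. 72 (2010).
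\end{thebibliography}
\end{document}
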